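\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ep{\varepsilon}
\def\U{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}

\title{\Large\bf Periodic solutions of a perturbed Kepler problem:\\
existence and stability from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Boscaggin and Ortega on elliptic and
unstable periodic solutions of a periodically perturbed planar Kepler problem.
After a rescaling of the action, one determinant yields both the continuation
of the solution and the position of its Floquet multipliers. The case left
undecided in the original statement turns out to be unstable.
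\end{abstract}

\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 37J25, 37J45.}

\section{Introduction}

All Floquet multipliers of a periodic Keplerian motion are equal to $1$. When
such a motion survives a small periodic perturbation, its linear stability
therefore depends on how a multiple eigenvalue splits. Boscaggin and Ortega
\cite{BO} studied this question for the equation
\begin{equation}\label{pk}
\ddot x=-\frac{x}{|x|^3}+\ep\,\nabla_xU(t,x),\qquad x\in\mathbb{R}^2\setminus\{0\}.
\end{equation}
As in their paper, $U$ is $2\pi$-periodic in $t$, and $U$ and its
$x$-derivatives up to order three are continuous in $(t,x)$.

Fix an integer $N\neq0$. For $\ep=0$, the initial conditions $(x_0,y_0)$ of the
$2\pi$-periodic solutions with winding number $N$ fill a three-dimensional
manifold $\Sigma_N$. Writing $x(t;x_0,y_0)$ for these solutions, define
$$
\Gamma_N(x_0,y_0)=\frac1{2\pi}\int_0^{2\pi}U\bigl(t,x(t;x_0,y_0)\bigr)\,dt,
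\qquad (x_0,y_0)\in\Sigma_N .
$$
Let $\gamma_N(\lambda,\eta,\xi)$ be the expression of $\Gamma_N$ in the
Poincar\'e coordinates, which are recalled in Section \ref{s3}. We shall prove
the following result.

\begin{theorem}\label{main}
Let $v^*=(\lambda^*,\eta^*,\xi^*)$ be a critical point of $\gamma_N$ with
$\det D^2\gamma_N(v^*)\neq0$. For small $\ep>0$, equation \eqref{pk} has a
locally unique $2\pi$-periodic solution $x_\ep$ bifurcating from the Keplerian
solution determined by $v^*$. If
$$
\partial^2_{\lambda\lambda}\gamma_N(v^*)>0\quad\mbox{and}\quad
\det D^2\gamma_N(v^*)>0,
$$
then $x_\ep$ is elliptic and its multipliers are simple. In every other case
$x_\ep$ is unstable in the Lyapunov sense.
\end{theorem}

Here \emph{elliptic} means that the four Floquet multipliers lie on the unit
circle and differ from $\pm1$. The statement contains Theorem 1.1 of \cite{BO}.
It adds the simplicity of the multipliers, so that the solutions of the
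linearized equation are bounded, and it decides the case
$\partial^2_{\lambda\lambda}\gamma_N(v^*)=0<\det D^2\gamma_N(v^*)$.

The argument in \cite{BO} has four steps. The solution is obtained by a
two-stage reduction of the fixed point equation. Then $\det(S-I)$ is expanded,
where $S$ is the monodromy matrix. Next $\operatorname{tr}S$ is expanded by
differentiating the symplectic relations of the Poincar\'e map. Finally,
ellipticity is deduced from a description of the symplectic group near the
unperturbed monodromy matrix, based on limits of Lagrangian splittings. Gebhard
\cite{Ge} showed by a counterexample that this description
\cite[Proposition 2.1]{BO} is false, and noted that the instability statement
does not depend on it. We have not found a published repair.

We replace the first three steps by a single computation, Lemma \ref{det}. It
evaluates a determinant depending on a parameter $w$. The value at $w=0$ is the
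Jacobian required by the implicit function theorem, and the values at $w=0$ and
$w=1$ give the characteristic polynomial of $S$ to leading order. In place of
the fourth step we only have to locate the roots of a quadratic polynomial.

The tools are classical. The reduction of a reciprocal quartic to a quadratic
is standard in stability theory \cite{Br,HM}, and it also appears in \cite{BO}.
Dividing the periodicity equations by the small parameter, and rescaling the
exponents inside the characteristic determinant, are ideas of Poincar\'e
\cite[Chapters III and IV]{Po92}. The setting and the choice of coordinates are
those of \cite{BO}, but no result of that paper is used.

Section \ref{s2} contains the algebraic lemma and Section \ref{s3} fixes the
coordinates. Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}.
Section \ref{s6}, which is not part of the proof, gives an example of the new
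case. An appendix checks the classical regularity of the coordinates at
circular orbits.

\section{The characteristic polynomial of a symplectic matrix}\label{s2}

The characteristic polynomial of a real symplectic $4\times4$ matrix $S$ is
reciprocal, that is, of the form $\mu^4+c_1\mu^3+c_2\mu^2+c_1\mu+1$. Hence there
are unique real numbers $A$ and $B$ such that
\begin{equation}\label{AB}
\det(S-\mu I)=(\mu-1)^4+A\,\mu(\mu-1)^2+B\,\mu^2 .
\end{equation}

\begin{lemma}\label{alg}
Let $S$ be a matrix satisfying \eqref{AB} with $A,B\in\mathbb{R}$.
\begin{itemize}
\item[(i)] If $B>0$ and $2\sqrt B<A<4$, then $S$ has four distinct eigenvalues,
all on the unit circle and different from $\pm1$.
\item[(ii)] If $B<0$, or if $B\ge0$ and $A<2\sqrt B$, then $S$ has an eigenvalue
of modulus greater than $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=\mu+\mu^{-1}-2$. The right side of \eqref{AB} equals $\mu^2(s^2+As+B)$.
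Thus each of the roots $s_1,s_2$ of $s^2+As+B$ produces a pair of eigenvalues
$\mu,\mu^{-1}$. This pair lies on the unit circle exactly when the root lies in
$[-4,0]$, and the endpoints correspond to $\mu=-1$ and $\mu=1$.

In case (i) the roots are real and distinct, with positive product and with sum
in $]-4,0[$. So both lie in $]-4,0[$. For (ii), suppose that no eigenvalue has
modulus greater than $1$. Then all of them have modulus $1$, and $s_1,s_2\le0$.
This gives $B=s_1s_2\ge0$ and $A=|s_1|+|s_2|\ge2\sqrt B$, against the
hypothesis.
\end{proof}

\section{The equation in Poincar\'e coordinates}\label{s3}

Identify $\mathbb{R}^2$ with $\mathbb{C}$. A positively oriented Keplerian
ellipse is described by
$$
x=a\exp(ig)\bigl(\cos u-e+i\sqrt{1-e^2}\,\sin u\bigr),\qquad u-e\sin u=l,
$$
with $\dot l=a^{-3/2}$. The Poincar\'e coordinates of the state
$(x,y)=(x,\dot x)$ are
$$
\lambda=l+g\pmod{2\pi},\qquad \Lambda=\sqrt a,\qquad
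\xi-i\eta=\sqrt{2\Lambda\bigl(1-\sqrt{1-e^2}\bigr)}\,\exp(ig).
$$
We need the following classical fact (see \cite{Po05,Fe} or the Appendix).
These coordinates map the set of states with negative energy and positive
angular momentum onto $\{\eta^2+\xi^2<2\Lambda\}$ by a real analytic
diffeomorphism, and
\begin{equation}\label{sym}
dx_1\wedge dy_1+dx_2\wedge dy_2=d\lambda\wedge d\Lambda+d\eta\wedge d\xi .
\end{equation}

The Kepler energy is $-1/(2\Lambda^2)$. Hence, with
$\U(t,\lambda,\Lambda,\eta,\xi)=U(t,x(\lambda,\Lambda,\eta,\xi))$, equation
\eqref{pk} reads
\begin{equation}\label{ham}
\dot\Lambda=\ep\,\U_\lambda,\qquad \dot\lambda=\Lambda^{-3}-\ep\,\U_\Lambda,\qquad
\dot\eta=-\ep\,\U_\xi,\qquad \dot\xi=\ep\,\U_\eta .
\end{equation}
For $N>0$ the manifold $\Sigma_N$ is given by $\Lambda=\Lambda_N:=N^{-1/3}$, and
$$
\gamma_N(\lambda,\eta,\xi)=\frac1{2\pi}\int_0^{2\pi}
\U(t,\lambda+Nt,\Lambda_N,\eta,\xi)\,dt .
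$$

If $N<0$, the reflection $x\mapsto\bar x$ changes $N$ into $-N$, preserves the
form of \eqref{pk} and provides coordinates on $\Sigma_N$. The two signs in
Theorem \ref{main} do not depend on this convention. Indeed,
$N^2\partial^2_{\lambda\lambda}\gamma_N$ is the second derivative of $\Gamma_N$
along the Kepler flow, and the Hessian determinant at a critical point has the
same sign in all charts. So we assume $N>0$, and we write
$$
\gamma=2\pi\gamma_N,\qquad \alpha=\gamma_{\lambda\lambda}(v^*),\qquad
\delta=\det D^2\gamma(v^*)\ne0,\qquad \kappa=6\pi N^{4/3}.
$$

\section{Continuation after a rescaling}\label{s4}

For $\ep\ne0$ introduce the variables $z=(\rho,v)$, $v=(\theta,\eta,\xi)$, by
$$
\Lambda=\Lambda_N+\ep\rho,\qquad \lambda=Nt+\theta,
$$
and consider the matrices
$$
L_\ep=\diag(1,\ep,\ep,\ep),\qquad R_\ep=\diag(\ep,1,1,1).
$$
System \eqref{ham} becomes
\begin{equation}\label{res}
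\dot z=L_\ep f(t,z,\ep),\qquad
f=\Bigl(\U_\lambda,\ \frac{(\Lambda_N+\ep\rho)^{-3}-N}{\ep}-\U_\Lambda,\
-\U_\xi,\ \U_\eta\Bigr).
\end{equation}
The quotient extends analytically to $\ep=0$, where it equals $-3N^{4/3}\rho$.
So $f$ is $2\pi$-periodic in $t$ and of class $C^2$ in $(z,\ep)$, including at
$\ep=0$.

Let $Z(t;z,\ep)$ be the solution of \eqref{res} with initial value $z$. The
Poincar\'e map is
\begin{equation}\label{map}
Z(2\pi;z,\ep)=z+L_\ep F(z,\ep),\qquad
F(z,\ep)=\int_0^{2\pi}f\bigl(t,Z(t;z,\ep),\ep\bigr)\,dt .
\end{equation}
When $\ep=0$, the component $v$ stays constant, and the first component of $Z$
is $\rho$ plus a function of $(t,v)$. Therefore $F$ is defined and $C^2$ near
every point $(z,0)$ with $\eta^2+\xi^2<2\Lambda_N$, and
$$
F(z,0)=\bigl(\gamma_\lambda(v),\ -\kappa\rho+m(v),\ -\gamma_\xi(v),\
\gamma_\eta(v)\bigr)
$$
for some function $m$ whose expression is not needed. In particular
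$F(\cdot,0)$ has exactly one zero with $v=v^*$, namely
$z^*=(m(v^*)/\kappa,v^*)$. Put $M_0=\partial_zF(z^*,0)$.

\begin{lemma}\label{det}
For every $w$, we have $\det(M_0-wR_0)=\kappa\,(\delta+\alpha w^2)$.
\end{lemma}

\begin{proof}
Expand along the first column, exchange the last two rows of the minor, and
change the sign of its last row:
$$
\begin{vmatrix}
0&\gamma_{\lambda\lambda}&\gamma_{\lambda\eta}&\gamma_{\lambda\xi}\\
-\kappa&*&*&*\\
0&-\gamma_{\xi\lambda}&-\gamma_{\xi\eta}-w&-\gamma_{\xi\xi}\\
0&\gamma_{\eta\lambda}&\gamma_{\eta\eta}&\gamma_{\eta\xi}-w
\end{vmatrix}
=\kappa
\begin{vmatrix}
\gamma_{\lambda\lambda}&\gamma_{\lambda\eta}&\gamma_{\lambda\xi}\\
\gamma_{\eta\lambda}&\gamma_{\eta\eta}&\gamma_{\eta\xi}-w\\
\gamma_{\xi\lambda}&\gamma_{\xi\eta}+w&\gamma_{\xi\xi}
\end{vmatrix}.
$$
The last determinant is a polynomial in $w$ of degree at most two. It is even,
because transposition changes $w$ into $-w$. Its constant term is $\delta$ and
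the coefficient of $w^2$ is $\alpha$.
\end{proof}

Taking $w=0$ we find $\det M_0=\kappa\delta\ne0$. By the implicit function
theorem, the zeros of $F$ near $(z^*,0)$ form a $C^2$ curve $z(\ep)$ with
$z(0)=z^*$. In view of \eqref{map}, this curve gives $2\pi$-periodic solutions
$x_\ep$ of \eqref{pk} that converge to the Keplerian solution determined by
$v^*$.

The rescaling has not hidden any other continuation. Take $2\pi$-periodic
solutions of \eqref{pk}, for a sequence of nonzero $\ep\to0$, that converge to
this Keplerian solution. Eventually $\lambda$ increases by exactly $2\pi N$ in
a period, so $\dot\lambda=N$ at some instant. By \eqref{ham},
$\Lambda=\Lambda_N+O(\ep)$ at that instant, and hence at all times. Thus the
rescaled initial values are bounded. Each of their limit points is a zero of
$F(\cdot,0)$ with $v=v^*$, so they tend to $z^*$ and eventually coincide with
$z(\ep)$. This proves local uniqueness.

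\section{Elliptic and unstable solutions}\label{s5}

By \eqref{map}, the monodromy matrix of the periodic solution of \eqref{res} is
$$
S=I+L_\ep M_\ep,\qquad M_\ep=\partial_zF(z(\ep),\ep)=M_0+O(\ep).
$$
Since $\lambda$ is an angle, the passage from $(x,y)$ to $z$ is $2\pi$-periodic
in time. Hence, for $\ep\neq0$, $S$ is similar to the Cartesian monodromy matrix
of $x_\ep$, which is symplectic. In particular $S$ satisfies \eqref{AB}.

\begin{proposition}\label{coef}
As $\ep\to0$,
$$
A=\kappa\alpha\,\ep+O(\ep^2),\qquad B=\kappa\delta\,\ep^3+O(\ep^4).
$$
\end{proposition}

\begin{proof}
As $L_\ep R_\ep=\ep I$, we have $S-(1+\ep w)I=L_\ep(M_\ep-wR_\ep)$. Take
determinants, using \eqref{AB} on the left and Lemma \ref{det} on the right.
For each fixed $w$ we obtain
$$
\ep^4w^4+A\,(1+\ep w)\,\ep^2w^2+B\,(1+\ep w)^2
=\kappa\,(\delta+\alpha w^2)\,\ep^3+O(\ep^4).
$$
The choice $w=0$ gives $B$, and then $w=1$ gives $A$.
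\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown in Section \ref{s4}. Let $\ep>0$ be small.
If $\delta<0$, then $B<0$. If $\delta>0$, then $B>0$ and $\sqrt B$ has exact
order $\ep^{3/2}$, which lies strictly between the orders $\ep$ and $\ep^2$.
Consequently, for $\delta>0$,
$$
2\sqrt B<A<4\quad\mbox{if }\alpha>0,\qquad\qquad
A<2\sqrt B\quad\mbox{if }\alpha\le0 .
$$
By Lemma \ref{alg}, $x_\ep$ is elliptic with simple multipliers when $\alpha>0$
and $\delta>0$. In all other cases it has a multiplier of modulus greater than
$1$. By Lyapunov's theorem on the first approximation, a periodic solution with
such a multiplier is unstable (see \cite[Chapter 13]{CL}).
\end{proof}

\begin{remark}
We have $A=4-\operatorname{tr}S$ and $B=\det(S-I)$, and the leading terms in
Proposition \ref{coef} agree with the two expansions in \cite[Section 5]{BO}.
Gebhard's example shows that the signs of $A$ and $B$ do not suffice for
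ellipticity. The missing inequality $A^2>4B$ comes from their orders of
magnitude.
\end{remark}

\section{An example in the circular case}\label{s6}

The case $\alpha=0<\delta$ does occur. Take $N=1$, write
$x=\exp(it)(1+X+iY)$ with $X,Y$ real, and let
$$
U(t,x)=2XY\sin t-X^2 .
$$
Consider the Keplerian solution with initial coordinates $(\lambda,1,\eta,\xi)$.
To first order in $(\lambda,\eta,\xi)$, the formulas \eqref{pos} below give
$$
X=\eta\sin t-\xi\cos t,\qquad Y=\lambda+2\eta\cos t+2\xi\sin t .
$$
Averaging, $\gamma_1=\lambda\eta-\frac12(\eta^2+\xi^2)$ up to terms of third
order. So the origin is a critical point with
$\partial^2_{\lambda\lambda}\gamma_1=0$ and $\det D^2\gamma_1=1$. The
corresponding solution $x_\ep=\exp(it)$ is unstable for small $\ep>0$. Here
$A^2<4B$, so the multipliers are neither real nor on the unit circle. The
phenomenon found in \cite{Ge} is thus present in equation \eqref{pk} itself.

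\section{Appendix}

For completeness we verify the fact quoted in Section \ref{s3}. Let
$G=\Lambda\sqrt{1-e^2}$. For $0<e<1$ the Delaunay variables $(l,\Lambda,g,G)$
are analytic coordinates in which the symplectic form is
$dl\wedge d\Lambda+dg\wedge dG$ (see \cite{MHO}). Since
$d\eta\wedge d\xi=d(\Lambda-G)\wedge dg$, the claim holds away from circular
orbits.

To include $e=0$ we rewrite the formulas in terms of the eccentric longitude
$\psi=u+g$ and of
$$
k=e\exp(ig)=(\xi-i\eta)\,\frac{\sqrt{4\Lambda-\eta^2-\xi^2}}{2\Lambda},\qquad
\beta=\sqrt{1-|k|^2}.
$$
They become
\begin{equation}\label{pos}
\begin{gathered}
\psi-\operatorname{Im}\bigl(\bar k\exp(i\psi)\bigr)=\lambda,\\
x=\Lambda^2\Bigl(\frac{1+\beta}2\exp(i\psi)+\frac{k^2}{2(1+\beta)}\exp(-i\psi)-k\Bigr),
\qquad y=\Lambda^{-3}\partial_\lambda x .
\end{gathered}
\end{equation}
The left side of the first equation has $\psi$-derivative at least $1-|k|>0$.
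So $\psi$, $x$ and $y$ are analytic on the whole set
$\{\eta^2+\xi^2<2\Lambda\}$. Identity \eqref{sym} extends to $k=0$ by
continuity, and so the map to $(x,y)$ is a local diffeomorphism. At $k=0$ it
reduces to $x=\Lambda^2\exp(i\lambda)$, $y=i\Lambda^{-1}\exp(i\lambda)$, which
covers each positively oriented circular state once. The map is therefore
bijective, and hence an analytic diffeomorphism.

\end{document}
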